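# Small deviation constants for iterated processes with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurzada and Lifshits found the small deviation constant of an iterated process $X\circ Y$ with continuous $Y$. For outer processes that are stable or fractional Brownian, we replace continuity by a weaker property. It holds for all non-monotone strictly stable Lévy processes and is preserved under iteration. This settles the small deviation constant and Chung's law for $\alpha$-time Brownian motion, and gives the constant for any finite composition of such processes. In the symmetric case we also solve the problem in $L_p$-norm.

## 1 Introduction

Let $(X(t))_{t\in\mathbb R}$ and $(Y(t))_{t\ge0}$ be independent real processes. We are interested in the strong asymptotics of
$$-\log\mathbb P\Big(\sup_{t\in[0,1]}|X(Y(t))|\le\varepsilon\Big),\qquad\varepsilon\to0.$$
Aurzada and Lifshits [1, Theorem 4] expressed it through the small deviation constants of $X$ and $Y$. They use that the range of $Y$ is an interval, so $Y$ has to be continuous.

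Our aims are

- to prove their formula for a class of inner processes that allows jumps and is closed under composition;
- to apply it to compositions of stable processes, of any indices and without symmetry; and
- to find the corresponding asymptotics in $L_p$-norm, a problem posed in [1, Section 6] and open there even for iterated Brownian motion.

The supremum norm of iterated Brownian motion was treated in [12] and [13], and subordinators as inner processes in [18]. Nane [20] stated the constant for Brownian $X$ and symmetric $\alpha$-stable $Y$, and deduced a Chung law. It was observed in [1] that his proof treats the range of $Y$ as an interval. The correct order was established in [1, Theorems 14 and 15], where the existence and value of the constant were left open. Later work concerns compound Cox and renewal processes [11] and continuous time changes with polynomial small deviations [14]. We know of no later result on either of the two open questions.

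The underlying mechanism is that of the Donsker–Varadhan sausage problem [9]: a process confined to a short interval fills it densely, even if it jumps. For the supremum norm we do not use their large deviation theory. We sharpen the counting of newly visited sites from [1, Section 5.3] and combine it with a Faber–Krahn inequality for non-symmetric stable processes.

The results are stated in Section 2. Section 3 contains the proofs for the supremum norm, and Section 4 gives examples and counterexamples. The $L_p$-norms are treated in Section 5, and Section 6 lists what remains open.

## 2 General results

We write $f\lesssim g$ if $\limsup f/g\le1$, and $f\sim g$ if $\lim f/g=1$. Norms $\|Z\|_p$ of processes refer to $[0,1]$, and $\operatorname{osc}Z:=\sup_{s,t\in[0,1]}|Z(s)-Z(t)|$. All processes start at $0$, are locally bounded, and are jointly measurable on a complete probability space.

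A *stable process* is a càdlàg strictly stable Lévy process, of index in $(0,2]$, that is not monotone. A process on $\mathbb R$ is *two-sided* if its wings $(X(t))_{t\ge0}$ and $(X(-t))_{t\ge0}$ are independent and identically distributed. An *outer process* is one of the following:

- **(S)** a two-sided stable process of index $\beta$, in which case $H:=1/\beta$;
- **(F)** a fractional Brownian motion with Hurst index $H\in(0,1)$, either two-sided or the classical one with stationary increments on $\mathbb R$.

By [4, Proposition VIII.3] and [16], there is $k=k(X)\in(0,\infty)$ with
$$-\log\mathbb P(\|X\|_\infty\le\varepsilon)\sim k\varepsilon^{-1/H}.\tag{1}$$

We need a notion of length that disregards small gaps. Let $K\subset\mathbb R$ be bounded, $h>0$ and $m\in\mathbb N$. An interval is *$h$-filled* if each of its open subintervals of length $h$ meets $K$. Let $F_{h,m}(K)$ be the largest total length of non-overlapping $h$-filled intervals of length $mh$. Let $N_h(K)$ be the largest number of points of $K$ with mutual distances greater than $h$. Set
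$$\ell_{h,m}(K):=\max\{F_{h,m}(K),\ hN_h(K)/m\}.$$
This quantity is translation invariant, and $\ell_{ah,m}(aK)=a\ell_{h,m}(K)$. Moreover,
$$\ell_{h,m}(K)\le\operatorname{diam}K+2h,\qquad \ell_{h,m}(K)\ge\operatorname{diam}K-mh\ \text{ if $K$ is an interval}.\tag{2}$$

**Definition.** Let $\kappa,\tau>0$. A process $Y$ is *$(\kappa,\tau)$-solid* if, as $r\to0$,
$$-\log\mathbb P(\operatorname{osc}Y\le r)\sim\kappa r^{-\tau}\tag{3}$$
and, for all $c>0$ and $m\in\mathbb N$,
$$-\log\mathbb P\big(\ell_{cr^{1+\tau},m}(Y([0,1]))\le r\big)\gtrsim\kappa r^{-\tau}.\tag{4}$$

By (2), condition (4) already implies "$\gtrsim$" in (3). The constant of [1, Theorem 4] is
$$C(\kappa,\tau,k):=\min_{a>0}(\kappa a^{-\tau}+ka)=(1+\tau)\tau^{-\tau/(1+\tau)}\kappa^{1/(1+\tau)}k^{\tau/(1+\tau)}.$$

**Theorem 1.** *Let $X$ be an outer process and let $Y$ be an independent $(\kappa,\tau)$-solid process. Put $\tau':=\tau/(H(1+\tau))$. Then*
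$$-\log\mathbb P(\|X\circ Y\|_\infty\le\varepsilon)\sim C(\kappa,\tau,k)\,\varepsilon^{-\tau'},$$
*and $X\circ Y$ is $(2^{\tau'}C(\kappa,\tau,k),\tau')$-solid.*

The last assertion allows the theorem to be applied repeatedly. The next result supplies the starting points.

**Theorem 2.** *(a) Every continuous process satisfying (3) is $(\kappa,\tau)$-solid.*

*(b) Let $Y_0$ be a stable process of index $\alpha$. Let $Y$ be a Lévy process such that $t^{-1/\alpha}Y(t)$ converges in law to $Y_0(1)$ as $t\to0$. Then $Y$ is $(2^\alpha k(Y_0),\alpha)$-solid.*

Part (b) covers $Y=Y_0$ and, for example, every Lévy process with a non-zero Gaussian component. For continuous $Y$, the theorem of [1] admits more general self-similar $X$. Section 4.4 shows that this generality is impossible once $Y$ jumps.

The formula persists in $L_p$, with different constants. If $X$ is a fractional Brownian motion or a symmetric stable process and $1\le p<\infty$, then
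$$-\log\mathbb P(\|X\|_p\le\varepsilon)\sim k_p\varepsilon^{-1/H}\tag{5}$$
for some $k_p>0$ by [17], and $k_p\le k$.

**Theorem 3.** *Let $1\le p<\infty$, and let $X$ be a two-sided fractional Brownian motion or a two-sided symmetric stable process. Let $Y$ be an independent Lévy process with $\mathbb Ee^{i\xi Y(1)}=e^{-b|\xi|^\alpha}$, where $b>0$ and $0<\alpha\le2$. Put $q:=1/(1+Hp)$ and*
$$\mathcal E(f):=\frac b{2\pi}\int|\xi|^\alpha|\hat f(\xi)|^2d\xi,\qquad \kappa_p:=\inf\Big\{\mathcal E(f):\int f^2=1,\ \int|f|^{2q}\le1\Big\}.$$
*Then $0<\kappa_p<\infty$ and*
$$-\log\mathbb P(\|X\circ Y\|_p\le\varepsilon)\sim C(\kappa_p,\alpha,k_p)\,\varepsilon^{-\alpha/(H(1+\alpha))}.$$

## 3 Proofs of the general results

### 3.1 Preliminaries

In case (S), let $R$ be a wing of $X$. In case (F), let $R(t)=c_H\int_0^t(t-u)^{H-1/2}dW(u)$ be the Riemann–Liouville part of the Mandelbrot–van Ness representation. Then $R$ satisfies (1) and (5) with the same constants as $X$; see [16, 17].

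As in those papers, we condition on the noise driving a wing up to time $s\ge0$. The continuation $X(s+\cdot)$ then has the law of $R+f$, where $f$ is determined by the past. The function $f$ is constant in case (S) and continuous in case (F). We call such functions *admissible*.

The density of $R(t)$ is bounded by $Bt^{-H}$ for a constant $B$. For $0<t_1<\dots<t_n$, the vector $(R(t_j))_j$ has a density, which depends continuously in $L_1(\mathbb R^n)$ on $(t_j)$.

We use two known inequalities.

- *Rearrangement* [6]. If $\xi_1,\dots,\xi_n$ are linear combinations of independent variables with symmetric unimodal densities, then for Borel sets $A_j$,
$$\mathbb P(\xi_j\in A_j\ \forall j)\le\mathbb P(|\xi_j|\le|A_j|/2\ \forall j).\tag{6}$$
- *Correlation.* If $\mu$ is a centered Gaussian [21] or symmetric stable [10] law on $\mathbb R^n$, then $\mu(A\cap A')\ge\mu(A)\mu(A')$ for symmetric convex sets $A,A'$.

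Put $\bar k:=2^{1/H}k$ and
$$Q(L):=\mathbb P\Big(\sup_{s,t\le L}|R(s)-R(t)|\le1\Big)\ \text{ in case (S)},\qquad Q(L):=\mathbb P\Big(\sup_{t\le L}|R(t)|\le\tfrac12\Big)\ \text{ in case (F)}.$$
The following facts are essentially classical, cf. [19].

**Lemma 4.** *In case (S), $\mathbb P(\sup_{t\le1}|X(t)-ty|<\gamma)>0$ for all $y\in\mathbb R$ and $\gamma>0$. In both cases, $-\log Q(L)\sim\bar kL$ as $L\to\infty$.*

**Proof.** By scaling, $\mathbb P(|X(1/N)-y/N|<\gamma/N)$ is at least a constant times $N^{H-1}$ if $\beta\ge1$, since the density of $X(1)$ is positive and continuous. If $\beta<1$, it is at least a constant times $N^{\beta-1}$, since both tails are asymptotic to positive multiples of $x^{-\beta}$. On the other hand, $\mathbb P(\sup_{t\le1/N}|X(t)|>\gamma)=O(1/N)$. So for large $N$ the first event can occur without the second. Concatenating $N$ such steps proves the first claim.

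In case (F), the second claim is (1) for $R$. In case (S), "$\lesssim$" follows from (1). Conversely, if the oscillation on $[0,L]$ is at most $1$, then $\sup_{t\le L}|y+X(t)|\le\frac12+\gamma$ for some $y$ in a fixed finite subset of $[-\frac12,\frac12]$. Steering $X$ towards the most likely $y$ during one unit of time gives
$$\mathbb P\Big(\sup_{t\le L+1}|X(t)|\le\tfrac12+2\gamma\Big)\ge c_\gamma Q(L).$$
Now apply (1) and let $\gamma\to0$. $\square$

### 3.2 A Faber–Krahn inequality without symmetry

Inequalities derived from (6), such as those in [3], compare a Lévy process with its symmetrization. To obtain the sharp constant we must keep the process unchanged.

**Lemma 5.** *In case (S), every Borel set $A$ with $|A|\le1$ satisfies*
$$\mathbb P\big(X(t)\in A\text{ for a.e. }t\in[0,L]\big)\le Q(L).$$

**Proof.** Let $u$ be the density of $X$ at an independent exponential time. It is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$. This is known [15], and we recall the reason. Up to scaling, the characteristic exponent of $X$ is $\Psi(\xi)=|\xi|^\beta e^{-i\pi\beta(\rho-1/2)\operatorname{sgn}\xi}$, where $\rho=\mathbb P(X(1)>0)$ and $\beta\rho\le1$. Rotating the contour in the Fourier inversion of $1/(1+\Psi)$ gives, for $x>0$ and $\beta\rho<1$,
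$$u(x)=\frac{\sin\pi\beta\rho}{\pi}\int_0^\infty\frac{s^\beta e^{-sx}\,ds}{1+2s^\beta\cos\pi\beta\rho+s^{2\beta}}.$$
For $\beta\rho=1$ one gets $u(x)=e^{-x}/\beta$. For $x<0$, consider $-X$.

The map $\phi(x):=|A\cap(-\infty,x]|$ is non-decreasing and $1$-Lipschitz. Hence
$$u(x'-x)\le u(\phi(x')-\phi(x))\qquad\text{whenever }\phi(x')\ne\phi(x).$$
Also, $\phi$ carries Lebesgue measure on $A$ to Lebesgue measure on $[0,|A|]$.

Let $L'<L$, and let $\sigma_1<\sigma_2<\dots$ be the points of an independent Poisson process of rate $N/L'$. With $x_0=0$ and $y_0=\phi(0)$,
$$\begin{aligned}\mathbb P(X(\sigma_j)\in A,\ j\le N)&=\int_{A^N}\prod_{j}u(x_j-x_{j-1})\,dx\le\int_{[0,1]^N}\prod_ju(y_j-y_{j-1})\,dy\\&\le\mathbb P\Big(\max_{i,j\le N}|X(\sigma_i)-X(\sigma_j)|\le1\Big).\end{aligned}$$
The left side is at least the probability in the lemma minus $\mathbb P(\sigma_N>L)$, and the latter tends to $0$ as $N\to\infty$. By right-continuity, the upper limit of the right side is at most $\mathbb P(\sup_{s,t<L'}|X(s)-X(t)|\le1)$. Let $L'\uparrow L$ and recall that $X$ almost surely does not jump at $L$. $\square$

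### 3.3 The image of a deterministic set

Fix $m\in\mathbb N$. For $h>0$, call the intervals $[ih/2,(i+1)h/2)$ *cells* and the intervals $[imh,(i+1)mh)$ *boxes*, where $i\in\mathbb Z$. A box is *complete* for a set $S$ if all its $2m$ cells meet $S$. We call $S$ *thin* if it meets at most $3m/h$ cells and its complete boxes have total length at most $1$.

Subsets of thin sets are thin. Complete boxes are $h$-filled, and $S$ meets at most $3N_h(S)$ cells. Therefore
$$\ell_{h,m}(S)\le1\quad\Longrightarrow\quad S\text{ is thin}.$$

Given $L$ and $n$, put $\eta:=L/(2n)$ and $\mathcal T_n:=\prod_{j=1}^n[(2j-1)\eta,2j\eta]$.

**Lemma 6.** *Fix $L,\lambda>0$. For every sufficiently large $n$ there is $h_0>0$ with the following property. Let $h\le h_0$, let $S$ be thin, $t\in\mathcal T_n$, and $f$ admissible. Let $D$ be the number of cells that contain one of the points $\xi_j:=R(t_j)+f(t_j)$ but do not meet $S$. Then*
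$$\mathbb Ee^{-\lambda D}\le2Q(L).$$

**Proof.** *Step 1.* We show that for every $\mu>0$,
$$\limsup_{n\to\infty}\ \sup_{t\in\mathcal T_n,\ f,\ |A|\le1}\mathbb E\exp\big(-\mu\,\#\{j:\xi_j\notin A\}\big)\le Q(L).\tag{7}$$

In case (F), expand the product $\prod_j(e^{-\mu}+(1-e^{-\mu})\mathbf 1_A(\xi_j))$ and apply (6) to each term. This bounds the expectation by $\mathbb E\exp(-\mu\#\{j:|R(t_j)|>\frac12\})$. Since $R$ is continuous, this bound tends to $Q(L)$, uniformly in $t$.

In case (S), absorb the constant $f$ into $A$. Take $t=t^{(n)}$ and $A_n$ along a subsequence realizing the upper limit. We may assume that $\mathbf 1_{A_n}$ converges weak-$*$ in $L_\infty(\mathbb R)$ to a Borel function $\varphi$. Then $0\le\varphi\le1$ and $\int\varphi\le1$.

Put $v_n:=\mathbf 1_{A_n}-\varphi$, so that $v_n\otimes v_n\to0$ weak-$*$ on $\mathbb R^2$. For $\gamma>0$, the densities of $(X(s),X(s'))$ with $\gamma\le s\le s'-\gamma\le L$ form a compact subset of $L_1$. So $\mathbb E\,v_n(X(s))v_n(X(s'))\to0$ uniformly over such pairs. As $|v_n|\le1$ and $\gamma$ is arbitrary,
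$$\frac1n\sum_jv_n(X(t_j))\to0\quad\text{in }L_2(\mathbb P).$$
The map $s\mapsto\varphi(X(s))$ is bounded and continuous from $(0,L]$ to $L_2(\mathbb P)$. To see this, approximate $\varphi$ in $L_2(\mathbb R)$ by functions in $C_c(\mathbb R)$ and use the density bound. Its Riemann sums therefore converge, and
$$\frac1n\#\{j:X(t_j)\notin A_n\}\to\frac1L\int_0^L\big(1-\varphi(X(s))\big)ds\quad\text{in }L_2(\mathbb P).$$
The limit is positive unless $X(s)\in\{\varphi=1\}$ for almost every $s\le L$. Since $|\{\varphi=1\}|\le1$, Lemma 5 gives (7).

*Step 2.* Define $\mu$ by $e^{-\mu}=1-(1-e^{-\lambda})/(2m)$. Fix $n$ so large that the supremum in (7) is at most $\frac32Q(L)$.

Let $g=1$ on the cells meeting $S$ and $g=e^{-\lambda}$ elsewhere. Let $\bar g$ be obtained by averaging $g$ over each box, and let $A$ be the union of the complete boxes. Then $|A|\le1$, and $\bar g\le e^{-\mu}$ outside $A$. Hence
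$$\mathbb E\prod_j\bar g(\xi_j)\le\tfrac32Q(L).$$

We have $e^{-\lambda D}=\prod_jg(\xi_j)$ unless two of the $\xi_j$ share a cell. The densities $p_t$ of $(R(t_j))_j$, $t\in\mathcal T_n$, form a compact subset of $L_1(\mathbb R^n)$. So the probability of a shared cell tends to $0$ as $h\to0$, uniformly in $t$ and $f$. Finally, moving the averaging from $g$ to the density gives
$$\Big|\mathbb E\prod_jg(\xi_j)-\mathbb E\prod_j\bar g(\xi_j)\Big|\le2^n\sup_{|y|_\infty\le mh}\|p_t(\cdot+y)-p_t\|_{L_1}.$$
By the same compactness, this also tends to $0$ uniformly. $\square$

The next estimate is the core of the argument. It is uniform over all time sets.

**Proposition 7.** *Let $X$ be an outer process, $\delta\in(0,1)$ and $m\in\mathbb N$. There are $\eta,h_0,c_0>0$ and $J\in\mathbb N$ such that, for all bounded $K\subset\mathbb R$ and all $h\le h_0$,*
$$\mathbb P\big(\ell_{h,m}(X(K))\le1\big)\le\exp\big(c_0+\delta/h-(1-\delta)\bar k\,\ell_{\eta,J}(K)\big).$$

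**Proof.** For the classical fractional Brownian motion we may assume $K\subset[0,\infty)$, by stationarity of increments and translation invariance of $\ell$. In the other cases the wings are independent, and we reveal one after the other.

Put $\lambda:=\delta/(3m)$. By Lemma 4, choose $L$ with
$$2Q(L)\le e^{-(1-\delta)\bar kL},\qquad 3mBL^{-H}\le1.$$
Then choose $n$ and $h_0$ as in Lemma 6, with $n$ so large that $\eta=L/(2n)$ satisfies $(1+e^{-\lambda})/2\le e^{-\bar k\eta}$. Put $J:=2n$, so that $J\eta=L$.

Suppose that finite sets $T_1,\dots,T_N\subset K$ are revealed successively, moving away from $0$ on each wing. Put $S_i:=X(T_1\cup\dots\cup T_i)$, and let $D_i$ be the number of cells met by $S_i$ but not by $S_{i-1}$. Assume that $\mathbb E[e^{-\lambda D_i}\mid\text{past}]\le\vartheta$ whenever $S_{i-1}$ is thin. Successive conditioning gives $\mathbb E[\mathbf 1_{\{S_N\text{ thin}\}}e^{-\lambda\sum D_i}]\le\vartheta^N$. A thin set meets at most $3m/h$ cells, so
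$$\mathbb P\big(\ell_{h,m}(X(K))\le1\big)\le\mathbb P(S_N\text{ is thin})\le e^{\delta/h}\vartheta^N.\tag{8}$$
We apply (8) in two ways.

First, take $F_{\eta,J}(K)/L$ non-overlapping $\eta$-filled intervals of length $L$, and discard the one containing $0$ in its interior, if any. Each remaining interval has the form $\pm[s,s+L]$ with $s\ge0$. It contains points $\pm(s+t_j)\in K$ with $t\in\mathcal T_n$, and we let these form one set $T_i$. By Lemma 6 we may take $\vartheta=2Q(L)$. Thus (8) is at most
$$\exp\big(\delta/h-(1-\delta)\bar k(F_{\eta,J}(K)-L)\big).$$

Second, take $N_\eta(K)$ points of $K$ with mutual distances greater than $\eta$. On each wing, keep those with ranks $J+1,2J+1,\dots$, counted from $0$ outwards. At least $N_\eta(K)/J-2$ points remain, and we use them as singletons $T_i$. Each is at distance at least $L$ from its predecessor and from $0$. The cells meeting a thin set have total length at most $3m/2$. So the conditional probability that the next value falls into one of them is at most $\frac32mBL^{-H}\le\frac12$. We may thus take $\vartheta=(1+e^{-\lambda})/2$, and (8) is at most
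$$\exp\big(\delta/h-\bar k\eta(N_\eta(K)/J-2)\big).$$
The two bounds together give the assertion. $\square$

### 3.4 Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Put $Z:=X\circ Y$ and $K:=Y([0,1])$. We first verify (4) for $Z$. Fix $c,m,\delta$, and let $r\to0$. Write $s:=r^{1/H}$, $n:=r^{-\tau'}$ and $k_\delta:=(1-\delta)\bar k$.

Given $Y$, the set $X(K)/r$ has the law of $X(K/s)$. Proposition 7 with $h=cr^{\tau'}$ yields
$$\mathbb P\big(\ell_{cr^{1+\tau'},m}(Z([0,1]))\le r\big)\le e^{c_0+\delta n/c}\,\mathbb Ee^{-k_\delta nG},\qquad G:=\frac{\ell_{\eta s,J}(K)}{ns}.$$
We have $(ns)^{1+\tau}=s$ and $(ns)^{-\tau}=n$. So (4) for $Y$, at radius $ans$ and with $\eta a^{-1-\tau}$ in place of $c$, gives
$$-\log\mathbb P(G\le a)\gtrsim\kappa a^{-\tau}n\qquad\text{for each }a>0.$$
Split the range of $G$ into finitely many short intervals and a distant half-line. This gives $-\log\mathbb Ee^{-k_\delta nG}\gtrsim C(\kappa,\tau,k_\delta)n$. Letting $\delta\to0$, we obtain (4) for $Z$, with exponent $\tau'$ and constant
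$$C(\kappa,\tau,\bar k)=2^{\tau'}C(\kappa,\tau,k).$$

For the opposite bound we argue as in [1]. By (1) and scaling, for all $t,\varepsilon>0$,
$$\mathbb P\Big(\sup_{[0,t]}|X|\le\varepsilon\Big)\ge c_\delta\exp\big(-(k+\delta)t\varepsilon^{-1/H}\big).$$
Apply this to both wings of $X$ on $[\inf K,\sup K]$. For the classical fractional Brownian motion, combine the wings by the correlation inequality. Then
$$\mathbb P(\|Z\|_\infty\le\varepsilon)\ge c_\delta^2\,\mathbb P(\operatorname{osc}Y\le r)\exp\big(-(k+\delta)r\varepsilon^{-1/H}\big).$$
Take $r=a\varepsilon^{\tau'/\tau}$, use (3), and optimize over $a$. Since $\operatorname{osc}Z\le2\|Z\|_\infty$, we arrive at
$$C(\kappa,\tau,k)\varepsilon^{-\tau'}\lesssim-\log\mathbb P(\operatorname{osc}Z\le2\varepsilon)\le-\log\mathbb P(\|Z\|_\infty\le\varepsilon)\lesssim C(\kappa,\tau,k)\varepsilon^{-\tau'}.$$
This proves both assertions. $\square$

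**Proof of Theorem 2.** Part (a) follows from (2) and (3).

For (b), let $Q$ and $\bar k=2^\alpha k(Y_0)$ refer to $Y_0$. The Lévy processes $Y_r(t):=r^{-1}Y(r^\alpha t)$ converge to $Y_0$ in the Skorokhod topology as $r\to0$. The characteristic exponent of $Y$ satisfies $\operatorname{Re}\Psi(\xi)\ge c_1|\xi|^\alpha$ for large $|\xi|$, with $c_1>0$. By Fourier inversion and Scheffé's lemma, the finite-dimensional distributions converge in total variation.

For the fixed times $t_j=2j\eta$ and small $r$, Lemma 6 therefore holds for $Y_r$, with $3Q(L)$ in place of $2Q(L)$. The argument for (8), with $h=cr^\alpha$ and consecutive time intervals of length $L$, gives
$$\mathbb P\big(\ell_{cr^{1+\alpha},m}(Y([0,1]))\le r\big)\le e^{\delta r^{-\alpha}/c}\,(3Q(L))^{\lfloor r^{-\alpha}/L\rfloor}.$$
Since $\delta$ and $L$ are arbitrary, Lemma 4 yields (4).

It remains to prove "$\lesssim$" in (3). Consider the open sets of paths
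$$E_\pm:=\Big\{x:\ \sup_{[0,L]}|x|<\tfrac12+\gamma,\ \ 0<\pm x(L)<\gamma\Big\}.$$
Steering during the last unit of time by Lemma 4, we get
$$\liminf_{r\to0}\mathbb P(Y_r\in E_\pm)\ge\mathbb P(Y_0\in E_\pm)\ge c_\gamma\,\mathbb P\Big(\sup_{[0,L-1]}|Y_0|\le\tfrac12\Big).$$
In each time interval of length $L$, require the increments of $Y_r$ to lie in $E_\pm$, with the sign opposite to that of the current position. This keeps $|Y_r|\le\frac12+2\gamma$. Hence
$$\mathbb P(\operatorname{osc}Y\le(1+4\gamma)r)\ge\min_\pm\mathbb P(Y_r\in E_\pm)^{\lceil r^{-\alpha}/L\rceil}.$$
Let $r\to0$, then $L\to\infty$, then $\gamma\to0$. $\square$

## 4 Examples

### 4.1 The $\alpha$-time Brownian motion

Theorems 1 and 2(b) give the following.

**Corollary 8.** *Let $X$ (two-sided) and $Y$ be independent stable processes of indices $\beta$ and $\alpha$. Then*
$$-\log\mathbb P(\|X\circ Y\|_\infty\le\varepsilon)\sim(1+\alpha)\,k(Y)^{1/(1+\alpha)}\Big(\frac{2k(X)}{\alpha}\Big)^{\alpha/(1+\alpha)}\varepsilon^{-\alpha\beta/(1+\alpha)}.$$

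For Brownian $X$, where $k(X)=\pi^2/8$, and symmetric $Y$, this is the formula stated in [20, Theorem 2.3]. That formula is therefore correct for every $\alpha\in(0,2]$.

### 4.2 Iterations of $n$ processes

Let $X_1,\dots,X_n$ be independent outer processes with parameters $(H_j,k(X_j))$. Types (S) and (F) may be mixed freely. The restriction of $X_1$ to $[0,1]$ is $(2^{1/H_1}k(X_1),1/H_1)$-solid by Theorem 2; in case (F), relation (3) follows from (1) and [1, Lemma 7]. Induction with Theorem 1 gives the next statement.

**Corollary 9.** *We have $-\log\mathbb P(\|X_n\circ\dots\circ X_1\|_\infty\le\varepsilon)\sim c_n\varepsilon^{-\tau_n}$, where*
$$\frac1{\tau_n}=\sum_{j=1}^nH_j\cdots H_n,\qquad c_1=k(X_1),\qquad c_n=C\big(2^{\tau_{n-1}}c_{n-1},\tau_{n-1},k(X_n)\big).$$

### 4.3 Chung's law

The following contains the law claimed in [20, Theorem 1.1].

**Corollary 10.** *In the setting of Corollary 8, write the asymptotics there as $c\varepsilon^{-\tau'}$. Then, almost surely,*
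$$\liminf_{T\to\infty}\ T^{-1/(\alpha\beta)}(\log\log T)^{1/\tau'}\sup_{t\le T}|X(Y(t))|=c^{1/\tau'}.$$

**Proof.** The process $X\circ Y$ is $1/(\alpha\beta)$-self-similar. So "$\ge$" follows from Corollary 8 and the Borel–Cantelli lemma along geometric sequences.

For "$\le$", let $d>c$ and choose $\gamma>0$ with $(1+\gamma)^2c<d$. Let $a$ minimize $k(Y)a^{-\alpha}+2k(X)a$; the minimum equals $c$. Put
$$T_j=e^{j^{1+\gamma}},\quad z_j=\frac d{\log\log T_j},\quad r_j=a(T_jz_j)^{1/\alpha},\quad u_j=(1+\gamma)r_j,\quad\varepsilon_j=T_j^{1/(\alpha\beta)}z_j^{1/\tau'}.$$
For large $j$, let $E_j$ be the event that $|Y(t)-Y(T_{j-1})|\le r_j$ on $[T_{j-1},T_j]$, and that $|X(\pm x)-X(\pm u_{j-1})|\le\varepsilon_j$ on $[u_{j-1},u_j]$ for both signs. These events are independent. By (1), $-\log\mathbb P(E_j)\lesssim(1+\gamma)^2(c/d)\log j$. So infinitely many of them occur.

Since $T_{j-1}/T_j\le e^{-j^\gamma}$, the stable tail bounds and the Borel–Cantelli lemma give, almost surely,
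$$\sup_{t\le T_{j-1}}|Y(t)|=o(r_j),\qquad\sup_{|x|\le u_{j-1}}|X(x)|=o(\varepsilon_j).$$
Thus $\sup_{t\le T_j}|X(Y(t))|\le(1+o(1))\varepsilon_j$ infinitely often. Let $d\downarrow c$. $\square$

### 4.4 Two counterexamples

*Condition (4) cannot be dropped.* Let $X$ be a Brownian motion, and let $Y$ be the subordinator with Laplace exponent $\sqrt{2\lambda}$. Then (3) holds with $\kappa=\frac12$ and $\tau=1$, and $C(\frac12,1,\pi^2/8)=\pi/2$. But $X\circ Y$ is a standard Cauchy process. Its constant is the first eigenvalue of $(-\Delta)^{1/2}$ on $(-1,1)$, which is at most $3\pi/8$ by [2].

*Self-similarity and (1) do not suffice for $X$.* Let $g\ge0$ be continuous and $1$-periodic, vanishing on an interval but not identically. Let $U$ be uniform on $[0,1]$, and let $\zeta>0$ be independent with $\mathbb P(\zeta\le\varepsilon)=\exp(-\varepsilon^{-1/H})$. The two-sided process with wing $X(t)=\zeta t^Hg(U+\log t)$ is $H$-self-similar and satisfies (1).

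Let $Y$ be symmetric stable with $\alpha<2$. With positive probability, $X$ vanishes on a fixed interval and $|X(t)|\le|t|^H\max g$ for all $t$. With probability at least of order $\varepsilon^{\alpha/H}$, the process $Y$ jumps into that interval before leaving $\{|y|^H\max g\le\varepsilon\}$, and then stays there. So $\mathbb P(\|X\circ Y\|_\infty\le\varepsilon)$ decays at most polynomially.

## 5 Small deviations in $L_p$-norm

We now prove Theorem 3. For deterministic functions, $\|f\|$ denotes the norm in $L_2(\mathbb R)$.

### 5.1 Reduction to a Laplace transform

We use that $\mathcal E(\Phi\circ f)\le\mathcal E(f)$ if $\Phi$ is $1$-Lipschitz with $\Phi(0)=0$. We also use
$$\|g\|^2\le c_1|\{g\ne0\}|^\alpha\,\mathcal E(g).\tag{9}$$
Indeed, with $A=|\{g\ne0\}|$ we have $|\hat g|^2\le A\|g\|^2$. So the frequencies $|\xi|\le\pi/(2A)$ carry at most half of $\|g\|^2$.

If $f$ competes in the definition of $\kappa_p$ and $t^{2-2q}=\frac14$, then $g=(|f|-t)_+$ has $\|g\|\ge\frac12$ and $|\{g\ne0\}|\le t^{-2q}$. Hence $\kappa_p>0$ by (9). Dilating a smooth compactly supported function shows $\kappa_p<\infty$.

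De Bruijn's theorem [5, Theorem 4.12.9] states that, for a random variable $\xi\ge0$,
$$-\log\mathbb P(\xi\le y)\sim cy^{-\theta}\ \ (y\to0)\iff-\log\mathbb Ee^{-\lambda\xi}\sim\min_{y>0}(\lambda y+cy^{-\theta})\ \ (\lambda\to\infty).$$
Put $\Lambda:=\min_{y>0}(y+k_py^{-1/(Hp)})$. By (5) and scaling, for $w>0$,
$$\lim_{L\to\infty}-\frac1L\log\mathbb E\exp\Big(-w\int_0^L|X|^p\Big)=\Lambda w^q,\tag{10}$$
and the same holds for $R$. We shall show that
$$\Xi_n:=-\frac1n\log\mathbb E\exp\Big(-\int_0^n|X(nY(t))|^pdt\Big)\longrightarrow\chi:=\inf_{\|f\|=1}\Big\{\mathcal E(f)+\Lambda\int|f|^{2q}\Big\}.\tag{11}$$

This implies the theorem. Indeed, put $\tau'=\alpha/(H(1+\alpha))$. The time integral in (11) has the law of $n^{1+p/\tau'}\|X\circ Y\|_p^p$. By dilation of $f$,
$$\begin{aligned}\chi&=\min_{a>0}\big(\kappa_pa^{-\alpha}+\Lambda a^{1-q}\big)=\min_{a,y>0}\big(y+\kappa_pa^{-\alpha}+ak_py^{-1/(Hp)}\big)\\&=\min_{y>0}\big(y+C(\kappa_p,\alpha,k_p)y^{-\tau'/p}\big).\end{aligned}$$
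It remains to apply de Bruijn's theorem with $\theta=\tau'/p$.

### 5.2 Proof that $\limsup\Xi_n\le\chi$

Cutting off and mollifying, we may restrict the infimum in (11) to $f\in C_c^\infty$. Fix such an $f$, supported in $(-z,z)$, with $\|f\|=1$.

Given $X$, put $V(y):=|X(ny)|^p$, and let $P_t^V$ be the Feynman–Kac semigroup of $Y$. It is self-adjoint, so the spectral theorem and Jensen's inequality give
$$\langle f,P_t^Vf\rangle\ge\exp\Big(-t\mathcal E(f)-t\int Vf^2\Big).$$
The density at time $1$ of $Y$, killed outside $(-z,z)$, is bounded below on the support of $f$. Hence
$$\mathbb E_Ye^{-\int_0^nV(Y(t))dt}\ge c_f\exp\Big(-n\mathcal E(f)-\sup_{|x|\le nz}|X(x)|^p-\int|X(x)|^pf^2(x/n)\,dx\Big).$$

Bound $f^2$ by a step function $\sum_iw_i\mathbf 1_{I_i}$, with each interval $I_i$ on one side of $0$. Let $a_i$ be the endpoint of $I_i$ nearest to $0$. For $\gamma>0$,
$$|X(x)|^p\le(1+\gamma)|X(x)-X(na_i)|^p+c_\gamma|X(na_i)|^p.$$
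The exponent now involves a finite sum of $p$-th powers of seminorms of $X$. Apply the correlation inequality to level sets, after discretizing time. It bounds the expectation over $X$ below by the product of the expectations of the individual factors.

By (1), the supremum term contributes $e^{-o(n)}$; it suffices to restrict to $\sup|X|^p\le\sqrt n$. The terms with $X(na_i)$ contribute polynomial factors. The remaining terms are evaluated by (10) and stationarity of increments on each wing. Thus
$$\limsup_n\Xi_n\le\mathcal E(f)+\Lambda\sum_i|I_i|\big((1+\gamma)w_i\big)^q.$$
Let $\gamma\to0$, refine the step function, and minimize over $f$.

### 5.3 Proof that $\liminf\Xi_n\ge\chi$

Fix $L,M>0$ and define
$$\psi(w):=-\frac1L\log\mathbb E\exp\Big(-w\int_0^L(|R|^p\wedge M)\Big),\qquad\chi(\psi):=\inf_{\|f\|=1}\Big\{\mathcal E(f)+\int\psi(f^2)\Big\}.$$
The function $\psi$ is continuous, concave and increasing, with $\psi(0)=0$. Steps 1–3 show that $\liminf\Xi_n\ge\chi(\psi)$.

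*Step 1: smoothing.* Put $V(y):=|X(ny)|^p\wedge M$. Let $\bar V$ be obtained by averaging $V$ over the intervals $I_i=[i\sigma,(i+1)\sigma)$, and put $U:=\bar V-V$.

Condition on $X$, and move the averaging to the transition density of $Y$. This gives $\sup_x|\mathbb E_YU(x+Y(t))|\le M\omega_\sigma(t)$. Here $\omega_\sigma(t)\le2$ does not depend on $V$, and $\omega_\sigma(t)\to0$ as $\sigma\to0$ for each $t>0$. By the Markov property,
$$\sup_x\mathbb E_Y\Big(\int_0^1U(x+Y(t))dt\Big)^2\le2M^2\int_0^1\omega_\sigma(t)dt\longrightarrow0.$$

Let $\gamma>0$, and let $s,s'>1$ be conjugate exponents. As $|U|\le M$, we can fix $\sigma$ such that
$$\sup_x\mathbb E_Y\exp\Big(s'\int_0^1U(x+Y(t))dt\Big)\le e^\gamma$$
for every realization of $X$ and every $n$. The Markov property and Hölder's inequality now give
$$e^{-n\Xi_n}\le\mathbb Ee^{-\int_0^nV(Y(t))dt}\le e^{M+\gamma n}\Big(\mathbb Ee^{-\int_0^n\bar V(Y(t))dt}\Big)^{1/s}.\tag{12}$$

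*Step 2: integrating out $X$.* By scaling, $n\Xi_n$ is increasing in $n$. So we may assume that $n\sigma/L$ is an integer. Let $\mu_n$ be the normalized occupation measure of $Y$ on $[0,n]$, and put $w_i:=\mu_n(I_i)/\sigma$. Then
$$\int_0^n\bar V(Y(t))dt=\sum_iw_i\int_{nI_i}(|X|^p\wedge M).$$
For admissible $f$,
$$\mathbb E\exp\Big(-w\int_0^L(|R+f|^p\wedge M)\Big)\le e^{-L\psi(w)}.$$
This follows from (6) applied to Riemann sums, because $x\mapsto e^{-a(|x|^p\wedge M)}$ is a constant plus a mixture of indicators of centered intervals. Cut each $nI_i$ into intervals of length $L$ and condition successively on each wing. We get
$$\mathbb Ee^{-\int_0^n\bar V(Y(t))dt}\le\mathbb E\exp\Big(-n\sigma\sum_i\psi(w_i)\Big).\tag{13}$$

*Step 3: integrating out $Y$.* Following [9], project $Y$ to the circle $\mathbb R/T\mathbb Z$, where $T$ is a multiple of $\sigma$. As $\psi$ is subadditive, this decreases the sum in (13). If the intervals $I_i$ are taken open, the sum is a lower semicontinuous function of the projected occupation measure.

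By [8], these occupation measures satisfy the large deviation upper bound with rate $\mathcal E_T(f)$ at $f^2dx$, $f\ge0$, and infinite rate elsewhere. Here, for $f=\sum_jc_je^{i\xi_jx}$ with $\xi_j=2\pi j/T$,
$$\mathcal E_T(f)=bT\sum_j|\xi_j|^\alpha|c_j|^2.$$
By Varadhan's lemma and Jensen's inequality on each $I_i$, the right side of (13) is at most $e^{-n\chi_T+o(n)}$, where
$$\chi_T:=\inf\Big\{\mathcal E_T(f)+\int_0^T\psi(f^2):\ \int_0^Tf^2=1\Big\}.$$

To return to the line, take a smooth $\phi$ supported in $[0,1]$ with $0\le\phi\le1$. For $f$ as in the last infimum, put $f_y(x):=f(x)\phi((x-y)/T)$. Then $\|f_y\|\le1$, so concavity of $\psi$ gives
$$\|f_y\|^2\chi(\psi)\le\mathcal E(f_y)+\int\psi(f_y^2)\le\mathcal E(f_y)+\int_0^T\psi(f^2).$$
Average this over $y\in[0,T]$. The mean of $\|f_y\|^2$ is $\|\phi\|^2$. The mean of $|\hat f_y(\xi)|^2$ is $T^2\sum_j|c_j|^2|\hat\phi(T(\xi-\xi_j))|^2$. Since $|\hat\phi|$ is even and
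$$\tfrac12\big(|a+\xi|^\alpha+|a-\xi|^\alpha\big)\le(a^2+\xi^2)^{\alpha/2}\le|a|^\alpha+|\xi|^\alpha,$$
the mean of $\mathcal E(f_y)$ is at most $\mathcal E_T(f)+T^{-\alpha}\mathcal E(\phi)$. Consequently,
$$\|\phi\|^2\chi(\psi)\le\chi_T+T^{-\alpha}\mathcal E(\phi).$$
Let $T\to\infty$ and then $\|\phi\|\to1$. With (12) we get $\liminf\Xi_n\ge\chi(\psi)/s-\gamma$. As $s>1$ and $\gamma>0$ are arbitrary, $\liminf\Xi_n\ge\chi(\psi)$.

*Step 4: removing the truncation.* By (10) and a diagonal argument, there are $L_j,M_j$ such that the corresponding functions satisfy $\psi_j(w)\to\Lambda w^q$ for all rational $w>0$. By monotonicity, the convergence is locally uniform on $(0,\infty)$.

We must show $\liminf_j\chi(\psi_j)\ge\chi$. Take $f_j\ge0$ with $\|f_j\|=1$ such that $e_j:=\mathcal E(f_j)+\int\psi_j(f_j^2)$ is within $1/j$ of $\chi(\psi_j)$. Passing to a subsequence, we may assume that $e_j\to e<\infty$. For small $\delta>0$, put $g_j:=(f_j-\delta)_+\wedge\delta^{-1}$.

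Concavity and monotonicity of $\psi_j$ give $\|f_j\wedge\delta\|^2\le\delta^2e_j/\psi_j(\delta^2)$. Since $|\{f_j>\delta^{-1}\}|\le\delta^2$, inequality (9) gives $\|(f_j-\delta^{-1})_+\|^2\le c_1\delta^{2\alpha}e_j$. Therefore
$$\limsup_j\|f_j-g_j\|=O(\delta^{1-q}+\delta^\alpha).$$
Moreover, $\mathcal E(g_j)\le\mathcal E(f_j)$. Uniform convergence on $[\delta^2,\delta^{-2}]$ gives $\Lambda g_j^{2q}\le(1+o(1))\psi_j(f_j^2)$. Since $\|g_j\|\le1$,
$$\|g_j\|^2\chi\le\mathcal E(g_j)+\Lambda\int g_j^{2q}\le(1+o(1))e_j.$$
Letting $j\to\infty$ and then $\delta\to0$ gives $e\ge\chi$. This proves (11) and Theorem 3. $\square$

### 5.4 Iterated Brownian motion in $L_2$

Let $X$ and $Y$ be standard Brownian motions and $p=2$. Then $k_2=\frac18$, $q=\frac12$ and $\mathcal E(f)=\frac12\int f'^2$. The sharp one-dimensional Nash inequality [7] reads
$$\Big(\int f^2\Big)^3\le\frac{27}{16\pi^2}\int f'^2\,\Big(\int|f|\Big)^4.$$
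It gives $\kappa_2=8\pi^2/27$, and so
$$-\log\mathbb P\Big(\int_0^1X(Y(t))^2dt\le\varepsilon^2\Big)\sim\frac12\Big(\frac\pi2\Big)^{2/3}\varepsilon^{-4/3}.$$

## 6 Some further remarks

**1) Non-symmetric processes in $L_p$.** Theorem 3, unlike Theorems 1 and 2, assumes symmetry. We expect the same formula without it, with $\mathcal E(f)$ replaced by the Donsker–Varadhan rate of $f^2dx$. We have not proved this.

**2) Longer iterations in $L_p$.** For three or more processes, the $L_p$ problem remains open. The same is true when the inner process is a fractional Brownian motion other than Brownian motion.

**3) Other inner processes.** It would be interesting to characterize the solid Lévy processes. Theorem 2(b) and Section 4.4 give examples on either side.
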